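\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}\newcommand{\sT}{\mathsf T}

\begin{document}

\title{Reservoir viscosity and the decay of two-dimensional dark lump
solitons in polariton superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dark lump solitons in a two-dimensional, weakly pumped
exciton-polariton condensate, modeled by an open-dissipative Gross-Pitaevskii
equation and a reservoir rate equation. We show that the delayed response of
the reservoir acts as a viscosity, of the same order as the linear loss in
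the known Kadomtsev-Petviashvili-I (KP-I) description. We then prove, for the
full system and without assuming any reduced model, that a shallow lump and
its small perturbations stay vortex free and close to a lump in the energy
norm. This holds over the whole dissipative time scale, which is
asymptotically longer than the KP time scale. The depth of the lump obeys
$\dot a=-2\Gamma a-2\nu a^2$, with explicit coefficients $\Gamma$ and $\nu$.
The decay is therefore not exponential. It is between $3$ and $15/4$ times
faster than the adiabatic decay of a dark stripe of equal depth.
\end{abstract}

\maketitle

\section{Introduction}

Exciton-polariton superfluids lose particles continuously and are kept alive
by a pumped exciton reservoir~\cite{cc}. Their usual mean-field description
couples a Gross-Pitaevskii (GP) equation with gain and loss to a rate equation
for the reservoir~\cite{wc}. A dark soliton in such a fluid has a finite life,
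and its decay law determines whether it can be observed.

Several works have addressed this law. In one dimension (1D),
Smirnov {\it et al.}~\cite{smirnov} used adiabatic perturbation theory. They
attributed the decay to stimulated scattering at weak pumping and to a drag
exerted by the reservoir at strong pumping. In Ref.~\cite{kdv}, the weakly
pumped system was reduced to a Korteweg-de Vries (KdV) equation with linear
loss. In two dimensions, Frantzeskakis {\it et al.}~\cite{source} derived a
Kadomtsev-Petviashvili-I (KP-I) equation with linear loss. From it they
predicted dark lumps, the analogues of shallow Jones-Roberts
solitons~\cite{jr}, with an exponential decay and a lifetime three times that
of a dark stripe. Within the KP-I equation itself,
Clarke {\it et al.}~\cite{clarke} computed the decay of lumps under linear
loss, viscosity and their combination. Thermal damping of Jones-Roberts
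solitons in atomic gases was treated in Ref.~\cite{kb}. All these decay laws
are formal, in that they assume that the soliton keeps its shape.

Rigorous results exist for neighboring problems. The conservative GP equation
converges to KP-I on the KP time scale~\cite{cr}, and its transonic traveling
waves are related to KP-I solitary waves~\cite{bgs,lwwy}. Liu and
Wei~\cite{lw} proved that the KP-I lump is nondegenerate and orbitally stable.
KdV solitons have been followed through slow changes of
amplitude~\cite{holmer,wh}, and the 1D polariton system was analyzed in
Ref.~\cite{ant}.

Two questions remain. Does the linear loss account for all the leading-order
dissipation of a polariton lump? And does a lump of the original system
survive long enough to follow an adiabatic law? The validity of KP-I would not
settle the second question: at amplitude $\ep$, the KP time scale is
$\ep^{-3/2}$, whereas the decay takes a time of order $\ep^{-2}$.

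Here we answer both questions in the parameter regime of Ref.~\cite{source}.
We first identify a viscous term, caused by the lag of the reservoir, that is
absent from the reduced models of Refs.~\cite{kdv,source} but is as large as
the loss they retain. Our main result is a theorem for the full two-field
system: the lump persists, without vortices, up to any fixed multiple of
$\ep^{-2}$, and it follows the decay law that includes this viscosity. To our
knowledge, no such law has been proved before for a lump, even within the
damped KP-I equation.

In Sec.~\ref{sec:model} we introduce the model and its long-wave reductions.
In Sec.~\ref{sec:lump} we state the theorem and compare it with earlier
predictions. Section~\ref{sec:proof} contains the proof, and
Sec.~\ref{sec:end} our conclusions.

\section{The model and its long-wave description}\label{sec:model}

\subsection{The open-dissipative model}

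In dimensionless form, the condensate wavefunction $\Psi$ and the reservoir
density $n$ satisfy, on $\mathbb R^2$,
\begin{equation}\label{gp}
i\Psi_t=-\tfrac12\Delta\Psi+(|\Psi|^2+g_Rn)\Psi+\tfrac i2(Rn-\gamma_C)\Psi,
\qquad n_t=P_0-(\gamma_R+R|\Psi|^2)n .
\end{equation}
Here $g_R$ is the condensate-reservoir coupling, $R$ is the scattering rate,
$\gamma_C$ and $\gamma_R$ are the loss rates, and
$P_0=(1+\alpha)\gamma_R\gamma_C/R$ is a uniform pump. We measure densities in
units of the background condensate density, so that $R=\alpha\gamma_R$. The
steady state is then $|\Psi|=1$, $n=n_0\equiv\gamma_C/R$. As in
Ref.~\cite{source}, we take
\[
\alpha=\ep\tilde\alpha,\qquad \gamma_C=\ep\tilde\gamma_C,\qquad 0<\ep\ll1,
\]
with $\tilde\alpha,\tilde\gamma_C,\gamma_R,g_R$ fixed and positive. Define
\begin{equation}\label{par}
\tau=\frac1{\gamma_R+R},\quad \kappa=R\tau,\quad b=g_R\gamma_C\tau,\quad
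c^2=1-b,\quad \Gamma=\frac{\alpha\gamma_C}{1+\alpha},\quad
\nu=b\tau=\frac{g_R\gamma_C}{\gamma_R^2(1+\alpha)^2}.
\end{equation}
Thus $\kappa$ and $b$ are of order $\ep$, while $\tilde\Gamma=\Gamma/\ep^2$
and $\tilde\nu=\nu/\ep$ are of order one. Setting
$\Psi=\psi e^{-i(1+g_Rn_0)t}$, $n=n_0(1-\kappa m)$ and $\eta=|\psi|^2-1$, we
obtain
\begin{equation}\label{psi}
i\psi_t=-\tfrac12\Delta\psi+(\eta-bm)\psi-\tfrac i2\Gamma m\psi,\qquad
\tau m_t+m=\eta-\kappa\eta m .
\end{equation}
Write $\psi=\sqrt\rho\,e^{i\phi}$, with $\rho=1+\eta$, and let
$j=\rho\nabla\phi$. The exact fluid equations are
\begin{align}
\eta_t+\nabla\cdot j&=-\Gamma\rho m,\label{mass}\\
\phi_t+\tfrac12|\nabla\phi|^2+\eta-bm&=\frac{\Delta\sqrt\rho}{2\sqrt\rho}
=\frac14\nabla\cdot\frac{\nabla\eta}{\rho}+\frac{|\nabla\eta|^2}{8\rho^2},
\label{phase}\\
j_t+\nabla\big(\eta-bm-\tfrac14\Delta\eta\big)&=-\nabla\cdot\sT+f,\label{cur}
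\end{align}
where
\[
\sT=\rho\nabla\phi\otimes\nabla\phi+\frac{\nabla\eta\otimes\nabla\eta}{4\rho}
+\tfrac12\eta^2I,\qquad f=b\eta\nabla m-\Gamma mj .
\]

\subsection{Effective evolution equations}

This subsection is formal. It motivates the theorem, and the proof does not
rely on it.

\subsubsection{The Boussinesq-type equation}

Eliminating $j_t$ between Eqs.~(\ref{mass}) and (\ref{cur}) gives
\[
\eta_{tt}-c^2\Delta\eta+\tfrac14\Delta^2\eta-\nabla\nabla\!:\!\sT
=b\Delta(\eta-m)-\Gamma(\rho m)_t-\nabla\cdot f .
\]
Consider waves with $\eta\sim\ep$ and $\nabla,\partial_t\sim\ep^{1/2}$. The
reservoir equation gives $\eta-m=\tau\eta_t+O(\ep^2)$, so that
\begin{equation}\label{bous}
\eta_{tt}-c^2\Delta\eta+\tfrac14\Delta^2\eta-\nabla\nabla\!:\!\sT
=\nu\Delta\eta_t-\Gamma\eta_t+O(\ep^4).
\end{equation}
Both dissipative terms are of order $\ep^{7/2}$. The first is lost if the
reservoir is taken to follow the condensate instantaneously. The reservoir
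also lowers the speed of sound to $c$, as noted in 1D in Ref.~\cite{kdv}.

\subsubsection{The KP-I--Burgers equation}

For right-going waves, put $\eta\approx\phi_x\approx\ep u$ and introduce
\begin{equation}\label{var}
X=\ep^{1/2}(x-ct),\qquad Y=\ep y,\qquad s=\ep^{3/2}t,\qquad \theta=\ep^2t .
\end{equation}
Then $\sT_{11}\approx\frac32\eta^2$, and Eq.~(\ref{bous}) reduces to
\begin{equation}\label{kpb}
u_s=-\tfrac12\partial_X\cE'(u)+\ep^{1/2}\cF(u),
\end{equation}
with
\[
\cE(u)=\frac12\int\Big[\tfrac14u_X^2+(\partial_X^{-1}u_Y)^2+u^3\Big],\qquad
\cF(u)=\tfrac12(\tilde\nu u_{XX}-\tilde\Gamma u).
\]
This is a KP-I--Burgers equation with linear loss. The model of
Ref.~\cite{source} corresponds to $\tilde\nu=0$.

\section{Lump solutions}\label{sec:lump}

\subsection{Unperturbed lumps}

We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of
$L^2(\mathbb R^2)$, and $\|\cdot\|_p$ for the $L^p$ norm. Without dissipation,
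Eq.~(\ref{kpb}) has the lump solution $Q_\beta(X+Vs,Y)$, where
\begin{equation}\label{lump}
Q_\beta=\partial_X\Phi_\beta,\qquad
\Phi_\beta=\frac{-2X}{X^2+\beta^2Y^2/4+3/\beta^2},\qquad V=\frac{\beta^2}8 .
\end{equation}
It satisfies $\cE'(Q_\beta)+2VQ_\beta=0$. In the variables $x'=\beta X$,
$y'=\beta^2Y/2$, we have $Q_\beta=-\beta^2F_{x'x'}$ with
$F=\ln(3+x'^2+y'^2)$. Since $F$ is radial, angular averaging in Fourier space
gives $\int F_{x'x'}^2=\frac38\int(\Delta F)^2=2\pi/3$ and
$\int F_{x'x'x'}^2=\frac5{16}\int|\nabla\Delta F|^2=4\pi/9$. Hence
\begin{equation}\label{ints}
\|Q_\beta\|^2=\tfrac{4\pi}3\beta,\qquad
\|\partial_XQ_\beta\|^2=\tfrac{8\pi}9\beta^3 .
\end{equation}
The corresponding density and phase of the condensate are
\[
\eta_\beta=\ep Q_\beta(\ep^{1/2}x,\ep y),\qquad
\phi_\beta=\ep^{1/2}\Phi_\beta(\ep^{1/2}x,\ep y),
\]
and the depth of the density dip is $a=\frac23\ep\beta^2$.

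\subsection{Dissipation-induced lump dynamics}

We define $\beta(\theta)$ by the balance
$\frac{d}{d\theta}\|Q_\beta\|^2=2\ip{Q_\beta}{\cF(Q_\beta)}$, which is the
adiabatic prescription of Ref.~\cite{clarke}. By Eq.~(\ref{ints}), it reads
\begin{equation}\label{ode}
\beta_\theta=-\tilde\Gamma\beta-\tfrac23\tilde\nu\beta^3,\qquad
\beta(0)=\beta_0 .
\end{equation}
In terms of the depth and the original time,
\begin{equation}\label{law}
\frac{da}{dt}=-2\Gamma a-2\nu a^2,\qquad
a(t)=\frac{a_0e^{-2\Gamma t}}{1+(\nu a_0/\Gamma)(1-e^{-2\Gamma t})}.
\end{equation}
We measure the distance from a solution to this decaying lump by
\begin{equation}\label{dist}
d(t)^2=\inf\Big\{\ep^{-1/2}\|\eta-\eta_\beta\|^2+\ep^{-3/2}\big(
\|\nabla(\eta-\eta_\beta)\|^2+\|\partial_y(\phi-\phi_\beta)\|^2
+\|\phi_x-c\eta\|^2\big)\Big\},
\end{equation}
where $\beta=\beta(\ep^2t)$ and the infimum is over translations of the lump.
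The weights are those of the KP energy norm, in which the lump has size of
order one. Finally, $F^<$ and $F^>$ denote the parts of a function $F$ with
wavenumbers $|k|\le K$ and $|k|>K$, where $K=\ep^{4/3}$.

\begin{theorem}
Fix positive $\tilde\alpha,\tilde\gamma_C,\gamma_R,g_R,\beta_0$ and
$\theta_*$. There are $\ep_0,d_*,C>0$ such that the following holds for
$\ep\le\ep_0$ and $d_0\le d_*$. Suppose that, at $t=0$, the fields
$\eta,\nabla\phi,m$ belong to every Sobolev space $H^k$ and satisfy
\begin{gather}
\|\eta\|_{H^2}+\|\nabla\phi\|_{H^1}+\|m\|_{H^2}\le1,\qquad
\|m-\eta\|_{H^1}\le\ep^{3/4},\label{h1}\\
d(0)+\ep^{-3/4}\|(\eta^<,\nabla\phi^<,m^<)\|\le d_0 .\label{h2}
\end{gather}
Then the solution of Eqs.~(\ref{gp}) exists and is smooth for
$0\le t\le\theta_*\ep^{-2}$, and on this interval
\begin{equation}\label{main}
\|\eta(t)\|_\infty\le C\ep^{1/8},\qquad d(t)\le C(d_0+\ep^{1/64}).
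\end{equation}
The second bound is realized by a lump whose center moves along $x$ with
velocity $c-\ep\beta^2/8+O\big(\ep(d_0+\ep^{1/64})\big)$.
\end{theorem}

The first bound excludes vortices. Since $\theta_*$ is arbitrary, the lump is
followed until its depth has fallen to any prescribed fraction of $a_0$.

The lump ansatz of Ref.~\cite{source}, namely $\eta=\eta_{\beta_0}$,
$\phi=\phi_{\beta_0}$, $m=(1+\alpha)\eta$, is admissible. Indeed,
Eq.~(\ref{h1}) holds for small $\ep$, and $d(0)=O(\ep^{1/2})$. Bernstein's
inequality $\|F^<\|\le CK^{2/p-1}\|F\|_p$ with $p=21/20$ bounds the
low-frequency parts by $C\ep^{7/9}$. Thus $d_0=O(\ep^{1/36})$, and for these
data
\begin{equation}\label{obs}
\int(|\Psi|^2-1)^2\,dx\,dy
=\ep^{1/2}\Big[\tfrac{4\pi}3\beta(\ep^2t)+O(\ep^{1/64})\Big].
\end{equation}

\subsection{Comparison with earlier predictions}

The law $\beta=\beta_0e^{-\alpha\gamma_Ct}$ of Ref.~\cite{source} is, to
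leading order, Eq.~(\ref{ode}) without its last term. By Eq.~(\ref{obs}), it
has a relative error of order one on the decay time scale for every $g_R>0$.
Viscosity dominates when $a>\Gamma/\nu=\alpha(1+\alpha)\gamma_R^2/g_R$, and the
half-life of the depth is
\[
t_{1/2}=\frac1{2\Gamma}\ln\frac{2\Gamma+\nu a_0}{\Gamma+\nu a_0}.
\]

For a stripe $\eta=-a\,{\rm sech}^2(\sqrt a\,x)$, the same balance gives
$\dot a=-\frac23\Gamma a-\frac8{15}\nu a^2$. We quote this formal law only for
comparison. At equal depth, the lump decays between $3$ and $15/4$ times
faster; these two limiting ratios were found for the KP-I equation in
Ref.~\cite{clarke}. The longer lifetime attributed to lumps in
Ref.~\cite{source} should therefore be reversed, as the decay times displayed
in that paper already indicate.

The simulation of Ref.~\cite{source} used $\ep=0.01$, $\beta_0=5$ and unit
values of the other parameters. In the normalization (\ref{lump}), this means
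$a_0=1/6$ and $\nu a_0/\Gamma\approx16.5$. Our formula then gives
$t_{1/2}\approx280$, instead of about $3500$. At $t=80$ it gives a minimum of
$|\Psi|$ equal to $0.933$, instead of $0.914$. This is consistent with the
report there that the theory underestimates the dissipation, with an error
below $3\%$ at that time. These numbers are evaluations of the formulas, not a
numerical test.

\section{Proof of the decay law}\label{sec:proof}

We use the energy-momentum method~\cite{gss}, with the KP expansion of the GP
energy found in Refs.~\cite{bgs,cr}. The difficulty is that the dissipative
terms are too large to be estimated directly. We remove them by adding small
cross terms to the Lyapunov functional, in the spirit of Ref.~\cite{sk}.

Implicit constants in $\lesssim$ and $O(\cdot)$ depend only on the fixed
parameters of the theorem. Note that $\beta(\theta)$ stays in a compact subset
of $(0,\infty)$. We set
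\[
\delta=\ep^{1/32},\qquad D=\partial_t+c\partial_x,\qquad
\ell=\phi_x-c\eta,\qquad g=(\ell,\phi_y,\nabla\eta).
\]
Equation~(\ref{mass}) then reads
\begin{equation}\label{Deta}
D\eta=-\ell_x-\phi_{yy}-\nabla\cdot(\eta\nabla\phi)-\Gamma\rho m .
\end{equation}
We split off the linear response $h$ of the reservoir by defining
\[
\tau h_t+h=\eta,\quad h(0)=m(0),\qquad z=\eta-h=\tau h_t,\qquad e=m-h .
\]
Then $\tau e_t+e=-\kappa\eta m$, $e(0)=0$, and $\eta-bm=c^2\eta+bz-be$.

We shall use the anisotropic Sobolev inequality~\cite{dbs} and the
Brezis-Gallou\"et inequality~\cite{bg}, in the forms
\begin{align}
\|F_x\|_6&\lesssim\|F_{xx}\|+\|F_y\|,\label{sob}\\
\|F\|_\infty&\lesssim\|F\|_6+\|\nabla F\|\sqrt{\ln\Lambda}
+\Lambda^{-1}\|\nabla^2F\|\qquad(\Lambda\ge2).\label{BG}
\end{align}

\subsection{Preliminary bounds}

Equations~(\ref{psi}) are semilinear in $(\psi-\psi(0),m)\in H^k\times H^k$,
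$k\ge2$, with a locally Lipschitz nonlinearity. They have a local smooth
solution, which by the usual product estimates continues as long as $\psi$
and $m$ are bounded. We work on the largest interval
$[0,t_*)\subset[0,\theta_*\ep^{-2}]$ on which
\begin{equation}\label{boot}
\|\eta\|_\infty<\tfrac12,\qquad d<d_1 .
\end{equation}
Here $d_1\le1$ is a small constant fixed below, and $d_*<d_1$. The next proof
also shows that this interval is not empty.

\begin{lemma}\label{L1}
On $[0,t_*)$,
\begin{gather*}
\|(\eta,m,h,\nabla\phi)\|\lesssim\ep^{1/4},\qquad
\|(g,\nabla m,\nabla h,z)\|+\|(\eta,m)\|_6\lesssim\ep^{3/4},\\
\|(\eta,m)\|_4^2\lesssim\ep^{5/4},\qquad\|\eta\|_3^3\lesssim\ep^{3/2},\qquad
\|(\eta,m)\|_\infty\lesssim\ep^{1/8},\qquad
\|\eta\nabla\phi\|\lesssim\ep^{7/8},\\
\|e\|\lesssim\ep^{9/4},\qquad\|(\nabla e,f)\|\lesssim\ep^{15/8},\qquad
\|(\eta^<,\nabla\phi^<)\|\lesssim d_0\ep^{3/4}+\ep^{7/6}.
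\end{gather*}
\end{lemma}

\begin{proof}
The $L^2$ bounds on $\eta$, $\nabla\phi$ and $g$ follow from $d\le1$. The part
of $\eta$ with $|k|>1$ is bounded in $L^6$ by $\|\nabla\eta\|$. On the
remaining part, write $c\eta=\phi_x-\ell$ and use Eq.~(\ref{sob}) and
Bernstein's inequality. This gives $\|\eta\|_6\lesssim\|g\|$, and
interpolation gives the $L^3$ and $L^4$ bounds. At $t=0$, Eqs.~(\ref{h1}) and
(\ref{BG}) now yield $\|(\eta,m)\|_\infty\lesssim\ep^{3/4}|\ln\ep|^{1/2}$.

Next,
\[
\tau m_t+(1+\kappa\eta)m=\eta,\qquad
\tau\nabla m_t+(1+\kappa\eta)\nabla m=(1-\kappa m)\nabla\eta,
\]
with $1+\kappa\eta\ge\frac12$. Hence $m$ and $\nabla m$ inherit the bounds of
$\eta$ and $\nabla\eta$, as do $h$ and $\nabla h$. By Eq.~(\ref{Deta}),
$\|\eta_t\|_{H^{-1}}\lesssim\ep^{3/4}$. Since $\tau z_t+z=\tau\eta_t$, the same
bound holds for $\|z\|_{H^{-1}}$. Together with
$\|\nabla z\|\lesssim\ep^{3/4}$, this bounds $\|z\|$.

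For the supremum norm we use a modified energy, as in Ref.~\cite{ptv}.
Equation~(\ref{psi}) gives
\begin{gather*}
\frac d{dt}\|\psi_t\|^2=2\int(\eta_t-bm_t)\,{\rm Im}(\bar\psi_t\psi)
-\Gamma\int\big[m|\psi_t|^2+m_t\,{\rm Re}(\bar\psi_t\psi)\big],\\
{\rm Im}(\bar\psi_t\psi)=\tfrac12|\nabla\psi|^2-\tfrac14\Delta\eta
+\rho(\eta-bm).
\end{gather*}
Because $\|m_t\|+\|m\|_\infty\lesssim1$, it follows that
\[
\frac d{dt}\Big[\|\psi_t\|^2-\int\big(\tfrac14|\nabla\eta|^2+\eta^2
+\tfrac23\eta^3\big)\Big]=\int\eta_t|\nabla\psi|^2
+O\big(\ep(1+\|\psi_t\|^2)\big).
\]
Pointwise, $|\nabla\psi|\lesssim|\eta|+|g|$ and
$|\nabla g|\lesssim|\nabla^2\psi|+|\nabla\psi|^2+|\nabla\eta|$. The inequality
$\|g\|_4^2\lesssim\|g\|\|\nabla g\|$ therefore gives
\[
\|\nabla\psi\|_4^2\lesssim\ep^{3/4}\big(1+\|\Delta\psi\|
+\|\nabla\psi\|_4^2\big).
\]
We absorb the last term and use $\|\Delta\psi\|\lesssim1+\|\psi_t\|$ and
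$\|\eta_t\|\lesssim\|\psi_t\|$. The time derivative above is then
$O(\ep^{3/4}(1+\|\psi_t\|^2))$, and the integral in its bracket is $O(1)$.
Gronwall's inequality yields
$\ln(1+\|\psi_t\|^2)\lesssim1+\ep^{3/4}t\lesssim\ep^{-5/4}$. Since
$\|\nabla^2\eta\|\lesssim1+\|\psi_t\|$, Eq.~(\ref{BG}) with
$\Lambda=(1+\|\psi_t\|)/\ep$ gives
$\|\eta\|_\infty\lesssim\ep^{3/4-5/8}=\ep^{1/8}$. The bounds on
$\|m\|_\infty$, $\eta\nabla\phi$, $e$, $\nabla e$ and $f$ follow from their
equations or definitions.

Finally, let
$\lambda^2=\|\eta^<\|^2+\frac14\|\nabla\eta^<\|^2+\|j^<\|^2$. Apply the
energy estimate to Eqs.~(\ref{mass}) and (\ref{cur}), and use
$\|F^<\|\lesssim K\|F\|_1$:
\[
\dot\lambda\lesssim(\Gamma+bK)\|m^<\|
+K\big(\Gamma\|\eta m\|_1+K\|\sT\|_1+\|f\|_1\big)
\lesssim\ep^2\|m^<\|+\ep^{19/6}.
\]
Here $\|\sT\|_1+\|\eta m\|_1\lesssim\ep^{1/2}$ and $\|f\|_1\lesssim\ep^2$.
Moreover,
\[
\|m^<(t)\|\lesssim\|m^<(0)\|+\sup_{[0,t]}\lambda+\kappa K\ep^{1/2},\qquad
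\|j^<-\nabla\phi^<\|\lesssim K\ep^{1/2}.
\]
Gronwall's inequality and Eq.~(\ref{h2}) give the last bound.
\end{proof}

\subsection{Extraction of the KP field}

Let $\sigma=\ep^{3/8}$ and $N=\ep^{-2}$. Let $\Pi$ be the Fourier projection
on the box $|k_x|\le\sigma$, $|k_y|\le\sigma^2$, and $\Pi_N$ the projection on
$|k|\le N$. We define the KP field $u$ by
\[
v=\Pi\phi_x=\ep\,u(X,Y,s),\qquad\text{so that}\quad
\partial_x^{-1}v_y=\Pi\phi_y .
\]
We also use the multiplier $M=\Pi_N/(1+|k|^2/16)$, and write
$\ip FG_M=\ip F{MG}$ and $\|F\|_M=\|M^{1/2}F\|$.

\begin{lemma}\label{L2}
We have
\begin{gather*}
\|\eta-v\|\lesssim\ep^{3/8},\qquad
\|\Pi\eta-v\|+\|\Pi h-v\|+\|v_x\|+\|v\|_6\lesssim\ep^{3/4},\\
\|v_{xx}\|+\|v_y\|\lesssim\ep^{9/8},\qquad
\|(1-\Pi)v^2\|\lesssim\delta\ep^{5/4}.
\end{gather*}
Moreover, $\sT'=\sT-{\rm diag}(\frac32,\frac12)\,v^2$ satisfies
$\|\sT'\|_1\lesssim\ep^{5/8}$ and $\|\sT'\|_M\lesssim\delta\ep^{5/4}$.
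\end{lemma}

\begin{proof}
The differences $\eta-\phi_x$ and $\eta-h$ are $O(\ep^{3/4})$ in $L^2$.
Outside the box, either $|k_x|>\sigma$ or $|k_x|<|k_y|/\sigma$. Hence
$\|(1-\Pi)\eta\|\lesssim\sigma^{-1}\|g\|\lesssim\ep^{3/8}$. Inside the box,
$\partial_x$ costs at most a factor $\sigma$, and $v_y=\partial_x\Pi\phi_y$.
These facts and Eq.~(\ref{sob}) give all the bounds preceding the one on
$v^2$. Interpolation between $L^2$ and $L^6$ gives
$\|\eta-v\|_4\lesssim\delta\ep^{5/8}$.

Let $v_1$ be the projection of $v$ on the box of half the size. The same
argument gives $\|v-v_1\|_4\lesssim\delta\ep^{5/8}$. Since $\Pi v_1^2=v_1^2$,
the bound on $(1-\Pi)v^2$ follows. Finally,
\[
|\sT'|\lesssim|\eta^2-v^2|+(\ep+|\eta|)\eta^2+|\eta||g|+|g|^2 .
\]
All four terms are $O(\ep^{5/8})$ in $L^1$. The first two are
$O(\delta\ep^{5/4})$ in $L^2$. The last two are $O(\ep^{3/2})$ in $L^{3/2}$
and $L^1$, respectively. By the Hausdorff-Young inequality, $M^{1/2}$ maps
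$L^p$ to $L^2$ for $1\le p\le2$ with norm $O(\sqrt{\ln N})$.
\end{proof}

By Lemmas~\ref{L1} and \ref{L2} and H\"older's inequality,
\begin{equation}\label{cubic}
\int\eta\phi_x^2,\quad\int\eta|\nabla\phi|^2,\quad\int\rho m|\nabla\phi|^2,
\quad\int v^3\qquad\text{all equal}\quad\int\eta^3+O(\ep^{13/8}).
\end{equation}

We now show that the right-going Riemann variable
$\frac12(c\eta+j_1)\equiv\ep\,r(X,Y,s)$ solves KP-I in a weak sense. Norms of
the scaled fields $u$ and $r$ are taken in the variables $X,Y$.

\begin{lemma}\label{L3}
We have $\|r-u\|\lesssim\ep^{1/8}$ and, for every $\chi(X,Y)\in H^3$,
\[
\ip{r_s}\chi=\tfrac12\ip{\cE'(u)}{\chi_X}+O(\ep^{1/8}\|\chi\|_{H^3}).
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemmas~\ref{L1} and \ref{L2}.
Equations~(\ref{mass}) and (\ref{cur}) give
\[
D(c\eta+j_1)=-c\,\partial_yj_2+\tfrac14\Delta\eta_x-\partial_x\sT_{11}
-\partial_y\sT_{12}-b(z-e)_x+f_1-c\Gamma\rho m .
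\]
Multiply by $\chi$, integrate over $x,y$, and move the spatial derivatives on
the right onto $\chi$. The left side is $2\ep\ip{r_s}\chi$. On $\chi$, each
$\partial_x$ gives a factor $\ep^{1/2}$, each $\partial_y$ a factor $\ep$, and
an $L^2$ norm in $x,y$ a factor $\ep^{-3/4}$.

Replace $cj_2$ by $\Pi\phi_y$, $\Delta\eta_x$ by $v_{xxx}$, and $\sT_{11}$ by
$\frac32v^2$, and drop the last four terms. By Lemmas~\ref{L1} and \ref{L2},
each change costs $O(\ep^{9/8}\|\chi\|_{H^3})$. For $\sT'$ we use
$\|\nabla\chi\|_\infty\lesssim\|\chi\|_{H^3}$. For $(1-\Pi)\phi_y$ we use that
the scaled wavenumbers outside the box exceed $\ep^{-1/8}$. What remains is
$\ep\ip{\cE'(u)}{\chi_X}$.
\end{proof}

\subsection{Energy and momentum balance}

Define
\[
E=\frac12\int\big(|\nabla\psi|^2+c^2\eta^2+bz^2\big),\qquad
p=\int\eta\phi_x,\qquad S=E-cp,
\]
and the nonnegative remainders
\begin{align*}
\cR&=\tfrac12\|\ell\|^2+\tfrac12\|(1-\Pi)\phi_y\|^2
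+\tfrac18\|\nabla\eta-(\Pi\eta_x,0)\|^2,\\
\cD&=\|\Pi_NDh\|^2+\|(1-\Pi)h_y\|_M^2+\|(1-\Pi)\Delta h\|_M^2 .
\end{align*}
Their scaled versions are $\tilde S=\ep^{-3/2}S$, $\tilde p=\ep^{-1/2}p$,
$\tilde\cR=\ep^{-3/2}\cR$ and $\tilde\cD=\ep^{-5/2}\cD$. Completing the square
gives
\[
S=\frac12\int\Big(\ell^2+\rho\phi_y^2+\frac{|\nabla\eta|^2}{4\rho}
+\eta\phi_x^2+bz^2\Big).
\]
Hence, by Lemma~\ref{L2} and Eq.~(\ref{cubic}),
\begin{equation}\label{static}
\tilde S=\cE(u)+\tilde\cR+O(\ep^{1/8}),\qquad
\tilde p=\|u\|^2+O(\ep^{1/8}).
\end{equation}

\begin{lemma}\label{L4}
There is a function $B(\theta)=O(\ep^{1/6})$ such that
\begin{align}
\frac{d\tilde p}{d\theta}&=2\ip u{\cF(u)}
+O\big(\ep^{1/8}(1+\tilde\cD)\big),\label{balp}\\
\frac{d(\tilde S+B)}{d\theta}&\le\ip{\cE'(u)}{\cF(u)}
-\frac{\tilde\nu}{32}\tilde\cD+C(\tilde\cR+d_0^2)
+C\delta(1+\|u_{XX}\|).\label{balS}
\end{align}
\end{lemma}

\begin{proof}
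We work in the original variables, where $\cE(v)$ denotes the same expression
with $x,y$ in place of $X,Y$.

\emph{Step 1: exact identities.} Regard $E$ as a functional of
$\eta,\phi,h$. Its variational derivatives are, respectively,
\[
\mu=\tfrac12|\nabla\phi|^2-\frac{\Delta\sqrt\rho}{2\sqrt\rho}+c^2\eta+bz,
\qquad-\nabla\cdot j,\qquad-\nu h_t .
\]
Equation~(\ref{phase}) reads $\phi_t=-\mu+be$. Translation invariance of $E$
gives $\int(\mu\eta_x-\phi_x\nabla\cdot j)=\nu\ip{h_t}{h_x}$. Therefore
\begin{align}
\dot p&=\nu\ip{h_t}{h_x}-\Gamma\ip{\rho m}{\phi_x}-b\ip e{\eta_x},\label{dp}\\
\dot S&=-\nu\ip{h_t}{Dh}-\Gamma J+b\ip e{D\eta+\Gamma\rho m},\qquad
J=\int\rho m(\mu-c\phi_x).\label{dS}
\end{align}
By Eq.~(\ref{Deta}), the last term in $\dot S$ is
$O(b\|\nabla e\|\ep^{3/4})=O(\ep^{29/8})$.

Two observations will be used repeatedly. First,
$\|(1-\Pi_N)z\|\lesssim\ep^{11/4}$, so wavenumbers $|k|>N$ contribute only
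$O(\ep^{7/2})$ to $\ip{h_t}{h_x}$, $\ip{h_t}{Dh}$ and $\ip z\ell$. Second,
outside the box and for $|k|\le N$, we have
$\sigma^2k_x^2\lesssim M(k_y^2+|k|^4)$. For $|k_x|>\sigma$ this holds because
$M|k|^2\gtrsim\sigma^2$. Otherwise it holds because $|k_y|>\sigma|k_x|$ and
$M(1+|k|^2)\ge1$. Thus
\begin{equation}\label{out}
\|(1-\Pi)\Pi_Nh_x\|^2\lesssim\sigma^{-2}\cD .
\end{equation}
Inserting $h_t=Dh-ch_x$ in Eq.~(\ref{dp}) now gives
\[
\dot p=-\nu\|v_x\|^2-\Gamma\|v\|^2
+O\big(\ep^{21/8}+\ep^{7/4}\cD^{1/2}+\ep^{1/4}\cD\big),
\]
which implies Eq.~(\ref{balp}).

\emph{Step 2: the viscous term.} Let
\[
B_1=\ip{\nabla h}j_M-\frac\tau2\Big(\|h_t\|_M^2-\|\nabla h\|_M^2
-\tfrac14\|\Delta h\|_M^2\Big)=O(\ep).
\]
Differentiate, using Eqs.~(\ref{mass}) and (\ref{cur}), $\eta=h+\tau h_t$ and
$c^2+b=1$:
\[
\dot B_1=\|h_t\|_M^2-c^2\|\nabla h\|_M^2-\tfrac14\|\Delta h\|_M^2
+\ip{\nabla^2h}\sT_M+\Gamma\ip{h_t}{\rho m}_M+\ip{\nabla h}{f+b\nabla e}_M .
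\]
The last two terms are $O(\ep^{21/8})$. Substituting $h_t=Dh-ch_x$, we find
\[
-\ip{h_t}{Dh}+\tfrac12\dot B_1=-\int_{|k|\le N}q\,dk
+\tfrac12\ip{\nabla^2h}\sT_M+O(\ep^{21/8}),
\]
where, with the unitary Fourier transform,
\[
q=\Big(1-\frac M2\Big)|\widehat{Dh}|^2
-c(1-M)\,{\rm Re}\big(\widehat{h_x}\,\overline{\widehat{Dh}}\big)
+\frac M2\Big(c^2k_y^2+\frac{|k|^4}4\Big)|\hat h|^2 .
\]
The middle term is at most
$\frac14|\widehat{Dh}|^2+(1-M)^2k_x^2|\hat h|^2$ in modulus. Outside the box we
use $(1-M)^2k_x^2\le M|k|^4/16$. Inside the box, $1-M\lesssim\sigma^2$, and
Lemma~\ref{L2} gives
\[
\|M^{1/2}\Pi\Delta h-v_{xx}\|+\|cM^{1/2}\Pi h_y-v_y\|
+\|M\Pi h_{xx}-v_{xx}\|+\|\Pi h_{yy}\|\lesssim\ep^{3/2}.
\]
Consequently,
\[
\int_{|k|\le N}q\,dk\ge\tfrac1{16}\cD+\tfrac12\|v_y\|^2
+\tfrac18\|v_{xx}\|^2-C\ep^{21/8}.
\]
By Lemma~\ref{L2}, $\sT$ differs from
${\rm diag}(\frac32,\frac12)\Pi(v^2)$ by $O(\delta\ep^{5/4})$ in the norm
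$\|\cdot\|_M$. Also
$\|\nabla^2h\|_M\lesssim\|v_{xx}\|+\cD^{1/2}+\ep^{3/2}$. Thus
\[
\ip{\nabla^2h}\sT_M=\tfrac32\ip{v_{xx}}{v^2}
+O\big(\delta\ep^{5/4}(\ep^{5/4}+\|v_{xx}\|+\cD^{1/2})\big).
\]
Since $\ip{\cE'(v)}{v_{xx}}=-\frac14\|v_{xx}\|^2-\|v_y\|^2
+\frac32\ip{v^2}{v_{xx}}$, we conclude that
\begin{equation}\label{visc}
-\ip{h_t}{Dh}+\tfrac12\dot B_1\le\tfrac12\ip{\cE'(v)}{v_{xx}}-\tfrac1{16}\cD
+C\delta\ep^{5/4}\big(\ep^{5/4}+\|v_{xx}\|+\cD^{1/2}\big).
\end{equation}

\emph{Step 3: the loss term.} In this step, $\approx$ means equality up to
$O(\ep^{13/8})$. We have
\[
\mu-c\phi_x=-c\ell+bz+\tfrac12|\nabla\phi|^2-\frac{\Delta\sqrt\rho}{2\sqrt\rho}.
\]
An integration by parts and Eq.~(\ref{cubic}) give
\begin{equation}\label{J}
J\approx-c\ip\eta\ell+c\ip z\ell+\tfrac14\ip{\nabla h}{\nabla\eta}
+\tfrac12\int\eta^3 .
\end{equation}
We treat the first three terms in turn.

Note that $\|\phi^>\|\lesssim\ep^{1/4}/K$ and $\ip{\phi_x}{\phi^>}=0$. Both
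$\eta$ and $\rho m$ equal $\phi_x+O(\ep^{3/4})$ in $L^2$. Hence
$\ip\eta{\phi^>}$ and $\ip{\rho m}{\phi^>}$ are $O(\ep^{-1/3})$. Also
$\|(\eta^<,\nabla\phi^<)\|_\infty+\|\nabla\eta^<\|\lesssim K\ep^{1/4}$.
Equations~(\ref{Deta}), (\ref{phase}) and (\ref{cubic}) then give
\begin{align*}
\ip{D\eta}{\phi^>}&\approx c\ip{\eta^>}\ell+\|\ell^>\|^2+\|\phi_y^>\|^2
+\int\eta^3,\\
\ip{\eta^>}{D\phi}&\approx c\ip{\eta^>}\ell-\tfrac14\|\nabla\eta\|^2
-\tfrac12\int\eta^3 .
\end{align*}
The left sides add up to $\frac d{dt}\ip\eta{\phi^>}$, so that
\begin{equation}\label{vir}
-c\ip{\eta^>}\ell+\frac12\frac d{dt}\ip\eta{\phi^>}\approx
\tfrac12\|\ell^>\|^2+\tfrac12\|\phi_y^>\|^2-\tfrac18\|\nabla\eta\|^2
+\tfrac14\int\eta^3 .
\end{equation}
By Lemma~\ref{L1}, the low-frequency parts satisfy
$|\ip{\eta^<}\ell|+\|\phi_y^<\|^2\lesssim\cR+\ep^{3/2}d_0^2+\ep^{7/3}$.

For the second term, write $z=\tau Dh-c\tau h_x$. Equation~(\ref{out}) and
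Lemma~\ref{L2} give
\[
\ip z\ell\approx-c\tau\ip{\Pi\eta_x}\ell+O(\ep^{3/8}\cD^{1/2}).
\]
Pairing Eq.~(\ref{Deta}) with $\Pi\eta$, and using
$\|\Pi\eta_y\|\lesssim\sigma^2\ep^{1/4}$, shows that
$\ip{\Pi\eta_x}\ell\approx\frac12\frac d{dt}\|\Pi\eta\|^2$.

For the third term,
$\ip{\nabla h}{\nabla\eta}=\|\nabla h\|^2+\frac\tau2\frac d{dt}\|\nabla h\|^2$.
Moreover,
\[
\tfrac14\|\nabla h\|^2-\tfrac18\|\nabla\eta\|^2
\ge\tfrac14\|\Pi h_x\|^2-\tfrac18\|\Pi\eta_x\|^2-\cR
\approx\tfrac18\|v_x\|^2-\cR .
\]

We collect the total derivatives in
\[
B_2=\tfrac12\ip\eta{\phi^>}+\tfrac12c^2\tau\|\Pi\eta\|^2
-\tfrac18\tau\|\nabla h\|^2=O(\ep^{-1/3}).
\]
Since $\ip{\cE'(v)}v=\frac14\|v_x\|^2+\|\Pi\phi_y\|^2+\frac32\int v^3$,
Eqs.~(\ref{J}) and (\ref{vir}) yield
\begin{equation}\label{loss}
J+\dot B_2\ge\tfrac12\ip{\cE'(v)}v
-C\big(\cR+\ep^{3/2}d_0^2+\ep^{13/8}+\ep^{3/8}\cD^{1/2}\big).
\end{equation}

\emph{Step 4.} Put $B=\ep^{-3/2}(\frac\nu2B_1-\Gamma B_2)=O(\ep^{1/6})$.
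Insert Eqs.~(\ref{visc}) and (\ref{loss}) in Eq.~(\ref{dS}), divide by
$\ep^{7/2}$, and absorb the terms containing $\tilde\cD^{1/2}$ by Young's
inequality. This proves Eq.~(\ref{balS}).
\end{proof}

\subsection{Stability of the decaying lump}

From now on all functions depend on $X,Y$, and $Q=Q_{\beta(\theta)}$. Let $\cY$
be the KP energy space, with norm
\[
\|w\|_\cY^2=\|w\|^2+\|w_X\|^2+\|\partial_X^{-1}w_Y\|^2 .
\]
It embeds in $H^{1/2}$ and, by Eq.~(\ref{sob}), in $L^6$. The action
$\cA(u)=\cE(u)+V\|u\|^2$ satisfies
\[
\cA'(Q+w)=\cL w+\tfrac32w^2,\qquad
\cL=-\tfrac14\partial_X^2+\partial_X^{-2}\partial_Y^2+2V+3Q .
\]
Differentiating $\cA'(Q)=0$ with respect to $\beta$ gives
\begin{equation}\label{dQ}
\cL\,\partial_\beta Q=-\tfrac12\beta Q,\qquad
\ip Q{\partial_\beta Q}=\tfrac{2\pi}3 .
\end{equation}
In the variables $x',y'$ of Sec.~\ref{sec:lump}, $4\cL/\beta^2$ is the operator
studied by Liu and Wei. Theorems 1 and 2 of Ref.~\cite{lw} state that:
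\begin{enumerate}
\item[(i)] every smooth solution of $\partial_X^2\cL w=0$ that tends to zero at
infinity is a linear combination of $Q_X$ and $Q_Y$;
\item[(ii)] $\cL$ has exactly one negative eigenvalue, counted with
multiplicity.
\end{enumerate}

\begin{lemma}\label{L5}
There are $A,c_0>0$ such that, for all $\theta\le\theta_*$ and $w\in\cY$,
\[
\ip{\cL w}w+A\big(\ip Qw^2+|\ip{\nabla Q}w|^2\big)\ge c_0\|w\|_\cY^2 .
\]
\end{lemma}

\begin{proof}
By scaling, it suffices to treat one value of $\beta$. The inverse of
$\cL-3Q$ gains one derivative. Hence an element of the kernel of $\cL$ in
$\cY$ lies in every $H^k$, and (i) applies to it.

By Eq.~(\ref{dQ}), $\partial_\beta Q$ is a negative direction of $\cL$, and it
is $\cL$-orthogonal to every $w\perp Q$. Thus (ii) implies
$\ip{\cL w}w\ge0$ for $w\perp Q$. In the case of equality, $\cL w$ is a
multiple of $Q$, and pairing with $\partial_\beta Q$ shows that $\cL w=0$. The
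form is therefore positive for nonzero $w\perp Q,Q_X,Q_Y$.

If the lemma failed, there would be a sequence with $\|w_n\|_\cY=1$,
$\ip Q{w_n}\to0$, $\ip{\nabla Q}{w_n}\to0$ and
$\limsup\ip{\cL w_n}{w_n}\le0$. The functional $\int Qw^2$ is weakly
continuous on $\cY$, because $\cY\subset H^{1/2}$ and $Q\to0$ at infinity. A
weak limit of $w_n$ would then be nonzero, orthogonal to $Q,Q_X,Q_Y$, and have
a nonpositive form. This is a contradiction.
\end{proof}

\emph{The position of the lump.} By Eq.~(\ref{boot}) and Lemmas~\ref{L2} and
\ref{L3}, $r$ is within $O(d_1+\ep^{1/8})$ of a translate of $Q$ in $L^2$. For
small $d_1$ and $\ep$, the implicit function theorem gives a unique nearby
center $\xi(s)$ with $\ip r{\nabla Q(\cdot-\xi)}=0$, and $\xi$ is $C^1$. In
what follows we center $u$ and $r$ at $\xi$, and set $w=u-Q$. Then
$|\ip w{\nabla Q}|\lesssim\ep^{1/8}$.

Let $\varrho^2=\tilde\cR+\|w\|_\cY^2$. The part of $Q$ outside the scaled box
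is $O(\ep^{1/8})$ in $\cY$. Lemma~\ref{L2} and the triangle inequality thus
give
\begin{equation}\label{equiv}
\varrho\lesssim d+\ep^{1/8},\qquad d\lesssim\varrho+\ep^{1/8}.
\end{equation}
For a test function $\chi(\theta,X,Y)$ that moves with the center,
Lemma~\ref{L3} reads
\begin{equation}\label{weak}
\frac d{ds}\ip r\chi=\tfrac12\ip{\cA'(u)}{\chi_X}-\omega\cdot\ip r{\nabla\chi}
+O\big(\ep^{1/8}(\|\chi\|_{H^3}+\|\chi_\theta\|)\big),
\end{equation}
where $\omega=\xi_s+(V,0)$. For $\chi=Q_X$ and $\chi=Q_Y$ the left side
vanishes. The matrix $\ip{\partial_iQ}{\partial_jQ}$ is invertible, and
therefore
\begin{equation}\label{omega}
|\omega|\lesssim\|w\|_\cY+\ep^{1/8}.
\end{equation}

\emph{The Lyapunov functional.} Define
\[
W=\tilde S+V\tilde p-\cA(Q)+A\big(\tilde p-\|Q\|^2\big)^2 .
\]
By Eq.~(\ref{static}),
\[
W=\tilde\cR+\tfrac12\ip{\cL w}w+4A\ip Qw^2+O(\|w\|_\cY^3+\ep^{1/8}).
\]
We now fix $d_1$ so small that Lemma~\ref{L5} gives
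\begin{equation}\label{coer}
C^{-1}\varrho^2-C\ep^{1/8}\le W\le C\varrho^2+C\ep^{1/8}.
\end{equation}

We have $\frac d{d\theta}\cA(Q)=V_\theta\|Q\|^2$. By Eqs.~(\ref{ode}) and
(\ref{balp}),
\[
\frac d{d\theta}\big(\tilde p-\|Q\|^2\big)
=O\big(\|w\|_\cY+\ep^{1/8}(1+\tilde\cD)\big).
\]
For small $\ep$, the term $-\tilde\nu\tilde\cD/32$ in Eq.~(\ref{balS}) absorbs
all errors that contain $\tilde\cD$. Hence
\[
\frac{d(W+B)}{d\theta}\le\ip{\cA'(u)}{\cF(u)}+2V_\theta\ip Qw
+C(\varrho^2+d_0^2)+C\delta(1+\|w_{XX}\|).
\]
To expand the first term, we use
\[
\ip{\cL w}{w_{XX}}\le-\tfrac14\|w_{XX}\|^2+C\|w\|\|w_{XX}\|,\qquad
|\ip{w^2}{w_{XX}}|\lesssim\|w\|_\cY^2\|w_{XX}\| .
\]
These give
\[
\ip{\cA'(u)}{\cF(u)}\le\ip{\cL w}{\cF(Q)}-\frac{\tilde\nu}{16}\|w_{XX}\|^2
+C\|w\|_\cY^2 .
\]
By Eq.~(\ref{dQ}),
$2V_\theta\ip Qw=-\beta_\theta\ip{\cL w}{\partial_\beta Q}$. We arrive at
\begin{equation}\label{dW}
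\frac{d(W+B)}{d\theta}\le\ip{\cL w}{Z_X}+C(\varrho^2+d_0^2+\delta),\qquad
Z=\cF(\Phi_\beta)-\beta_\theta\,\partial_\beta\Phi_\beta .
\end{equation}

\emph{Removal of the linear term.} The term $\ip{\cL w}{Z_X}$ is linear in $w$
and would spoil Gronwall's inequality. We show that it is a total derivative,
up to admissible errors. The key fact is
\begin{equation}\label{orth}
\ip Q{\nabla Z}=0 .
\end{equation}
The $Y$ component vanishes because $Q$ and $Z$ are even in $Y$. The $X$
component is $\ip Q{\cF(Q)}-\frac12\frac d{d\theta}\|Q\|^2$, which vanishes
precisely because $\beta$ obeys Eq.~(\ref{ode}).

The rational function $Z$ decays only like the inverse distance, so we cut it
off. Let $Z^\ep=Z\,\zeta(\ep X,\ep Y)$, where $\zeta$ is smooth, compactly
supported and equal to one near the origin. Then
\[
\|Z^\ep\|_{H^3}+\|Z^\ep_\theta\|\lesssim|\ln\ep|^{1/2},\qquad
\|\nabla(Z^\ep-Z)\|_{H^1}\lesssim\ep .
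\]
Put $G=\ip r{Z^\ep}=O(|\ln\ep|^{1/2})$. By Eq.~(\ref{orth}),
$|\ip r{\nabla Z^\ep}|\lesssim\|w\|+\ep^{1/8}$. Equations~(\ref{weak}) and
(\ref{omega}) therefore give
\[
2\ep^{1/2}\frac{dG}{d\theta}=2\frac{dG}{ds}
=\ip{\cL w}{Z_X}+O(\|w\|_\cY^2+\delta).
\]

\emph{End of the proof.} The functional $W_*=W+B-2\ep^{1/2}G$ differs from $W$
by $O(\ep^{1/6})$. By Eqs.~(\ref{coer}) and (\ref{dW}), it satisfies
\[
\frac{dW_*}{d\theta}\le C_1W_*+C_2(d_0^2+\delta),\qquad
W_*(0)\lesssim d_0^2+\delta .
\]
Gronwall's inequality and Eqs.~(\ref{coer}) and (\ref{equiv}) yield
$d(t)\le C(d_0+\delta^{1/2})$ on $[0,t_*)$, where $\delta^{1/2}=\ep^{1/64}$.

Choose $d_*$ and $\ep_0$ so that this bound is less than $d_1/2$ and the bound
on $\|\eta\|_\infty$ in Lemma~\ref{L1} is less than $1/4$. Both conditions in
Eq.~(\ref{boot}) are then improved, and $\psi$ and $m$ remain bounded. By
continuity, the solution and the bounds (\ref{main}) extend to
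$[0,\theta_*\ep^{-2}]$. The center lies at $x=ct+\ep^{-1/2}\xi_1$, so
Eq.~(\ref{omega}) gives its velocity. This proves the theorem. \qed

\section{Conclusions}\label{sec:end}

We have proved that shallow dark lumps of the open-dissipative GP system
persist, free of vortices, throughout their decay, and that they follow the
law (\ref{law}). The law contains a viscosity
$\nu\approx g_R\gamma_C/\gamma_R^2$ produced by the lag of the reservoir. In
the weak-pumping regime this viscosity is as important as the linear loss, and
it dominates for the parameters simulated in Ref.~\cite{source}. A lump
decays faster than the adiabatic law for a stripe predicts. Its advantage over
a stripe is its stability, which the theorem establishes in the presence of
the reservoir.

The result has three limitations. It is asymptotic: we have not estimated
$\ep_0$, and the exponent $1/64$ has not been optimized. Closeness is measured
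in the energy norm, so $a(t)$ is the depth of the approximating lump and not a
pointwise value of the density. Finally, the theorem covers any fixed number
of decay times but does not describe the limit $t\to\infty$ at fixed $\ep$.

It would be natural to extend the method to deeper Jones-Roberts solitons and
to spinor condensates. On the experimental side, Eq.~(\ref{law}) says that
$-\dot a/a$ is an affine function of $a$ with slope $2\nu$, so the decay of a
single lump could be used to measure the coupling $g_R$.

\end{document}
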